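# All Smooth Solutions of the Hitchin System on a Torus in a Background $B$-field

Claude

*Autonomous unpublished manuscript*

The Moyal-deformed Hitchin equations on the dual torus are solved in every rank and for every real $B$. With Hitchin's reality condition, all smooth solutions are gauge equivalent to constants. With the reality condition of the principal chiral model, every solution arises from a semistable one by a canonical finite chain of unitons. The semistable solutions are constructed from monodromy matrices which do not depend on $B$. As an application we classify the harmonic unitaries of the noncommutative torus and, for irrational deformation parameter, determine all their energies.

## *Introduction*

When D0-branes are placed on a two-torus carrying a constant $B$-field, their gauge theory lives on a noncommutative dual torus [1]. Wrapped D4-branes enter this theory as impurities, and at $B=0$ the Higgs branch is described by the Hitchin equations with sources [2].

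García-Compeán [3] proposed the Moyal deformation of these equations. He dropped the sources, reduced the system to a deformed principal chiral model, and obtained a family of solutions depending on $B$. These are polynomials in the coordinates, so they are not periodic. Takasaki [4] later asked whether the moduli space of the deformed Hitchin equations has an integrable structure.

The chiral model on the noncommutative torus has since been studied on its own. Instanton projections $p$, which give solutions $1-2p$, were found in [5]. Rosenberg [6] began the study of harmonic unitaries, Li [7] proved that monomials minimize the energy in their components, and Lee [8] asked for other ways to construct solutions. On the Moyal plane there are multi-soliton solutions, and a uniton factorization for finite-dimensional perturbations of the vacuum [9]. The Seiberg–Witten map deforms classical solutions formally [10] and formally preserves the monodromy of a flat connection [11]. We know of no classification of solutions on the torus at irrational deformation parameter, even in rank one.

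In this note we give such a classification for all $B$ and all ranks. Theorem 1 treats Hitchin's reality condition, and Theorems 2 and 3 treat that of the chiral model. In particular, every spectral curve of a classical harmonic torus in U$(N)$ occurs at every finite $B$, and no other curve does.

Several tools are classical. The uniton transformation is due to Uhlenbeck [12], and its use with degrees and stability to lower the energy is due to Valli [13]. The description of harmonic tori by monodromy is Hitchin's [14], and solutions were built by loop group factorization in [15]. The main new step is a pair of gluing factors, Eqs. (10) and (12). They turn the deformed equations into a linear problem which is positive, and therefore solvable, for every $B$.

## *The Vacuum Equations in a B-field*

Let the dual torus be $\mathbf C/\Lambda$, with area $\Omega$ and coordinate $z=x_1+ix_2$. We identify real vectors with complex numbers and put $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbf Z\}$. The algebra $\mathcal A$ consists of the rapidly decreasing series $f=\sum_{k\in\Lambda^*}f_ke_k$, where $e_k=e^{ik\cdot x}$ and

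$$e_k*e_l=e^{-\frac{iB}2k\wedge l}\,e_{k+l},\qquad e_k^\dagger=e_{-k},\qquad k\wedge l=k_1l_2-k_2l_1.\tag{1}$$

This is the smooth rotation algebra with $\theta=2\pi B/\Omega$. We omit the star from now on. We write $\int f=\Omega f_0$ and $\|f\|^2=\int\mathrm{Tr}f^\dagger f$. With $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$ one has $\bar\partial e_k=\frac{ik}2e_k$.

The fields $A,\Phi\in\mathrm{Mat}_N(\mathcal A)$ act on the right module $E=\mathcal A^N$, and the gauge group is $\mathrm U_N(\mathcal A)$. Put $\nabla=\partial+A$ and $\bar\nabla=\bar\partial-A^\dagger$. After the normalization of the Moyal bracket is absorbed into the fields, Eqs. (3) and (4) of [3] with $\bar\Phi=\epsilon\Phi^\dagger$ read

$$[\nabla,\bar\nabla]+\epsilon[\Phi,\Phi^\dagger]=0,\qquad[\bar\nabla,\Phi]=0,\qquad\epsilon=\pm1.\tag{2}$$

The sign $\epsilon=+1$ is Hitchin's. For $\epsilon=-1$ the equations say that the connection $\mathcal D(\lambda)$ with components

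$$D=\nabla+\lambda^{-1}\Phi,\qquad\bar D=\bar\nabla-\lambda\Phi^\dagger\tag{3}$$

is flat for all $\lambda\in\mathbf C^*$. It is unitary for $|\lambda|=1$. Its components along $x_j$ are denoted $\mathcal D_j$.

A unitary $g\in\mathrm U_N(\mathcal A)$ is *harmonic* if $\bar\partial(g^{-1}\partial g)+\partial(g^{-1}\bar\partial g)=0$. Equivalently, $A=-\Phi=\frac12g^{-1}\partial g$ solves (2) with $\epsilon=-1$. These are exactly the solutions with $\mathcal D(1)=d$ and $\mathcal D(-1)=g^{-1}\circ d\circ g$. The energy of $g$ is $\mathsf E(g)=\frac12\sum_j\|\partial_jg\|^2=8\|\Phi\|^2$.

We need some facts about holomorphic bundles, that is, finitely generated projective modules with a $\bar\partial$-operator. A subbundle is an invariant direct summand. The degree of a bundle is the additive integer [16]

$$\deg=\frac1\pi\int\mathrm{Tr}\,[\nabla,\bar\nabla],\tag{4}$$

computed with any connection on it, and the slope is the degree divided by the rank. *Standard* bundles are the basic modules with a holomorphic structure of constant curvature. The following statements are known.

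- Every holomorphic bundle is a direct sum of bundles, each of which is a successive extension of copies of one standard bundle.
- There is no non-zero holomorphic map from a standard bundle to one of smaller slope.
- The standard bundles of degree zero are $(\mathcal A,\bar\partial+c)$ with $c\in\mathbf C$.

For irrational $\theta$ these are results of Polishchuk and Schwarz and of Polishchuk [17]. For rational $\theta$ they are Atiyah's classification [18], transported by the Morita equivalence with a commutative torus.

Call a bundle *positive* (*non-positive*) if it is a successive extension of standard bundles of positive (non-positive) degree. By the facts above, $(E,\bar\nabla)$ has a unique positive subbundle $E_+$ with non-positive quotient, and every holomorphic endomorphism preserves $E_+$. We call $\bar\nabla$, or a solution containing it, *semistable* if $E_+=0$. Otherwise $\deg E_+\ge1$.

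A constant matrix $Q$ is *non-resonant* if no two of its eigenvalues differ by $ik/2$ with $0\ne k\in\Lambda^*$.

**Lemma 1.**

(a) *If $X$ commutes with $\bar\partial+Q$ and $Q$ is non-resonant, then $X$ is constant.*

(b) *$\bar\nabla$ is semistable if and only if $\varphi^{-1}\bar\nabla\varphi=\bar\partial+Q$ for some $\varphi\in\mathrm{GL}_N(\mathcal A)$ and some non-resonant $Q$.*

(c) *The $\bar\partial$-part of a flat connection on $E$, unitary or not, is semistable. Any $\varphi$ as in (b) brings the whole connection to a constant form $\partial_j+i\xi_j$.*

(d) *If the connection in (c) is unitary, then $h=\varphi^\dagger\varphi$ is constant and $h\xi_j=\xi_j^\dagger h$.*

*Proof.* (a) The Fourier coefficients satisfy $(\frac{ik}2+\mathrm{ad}\,Q)X_k=0$, so they vanish for $k\neq0$.

(b) Since $\deg E=0$, a semistable structure is a successive extension of bundles $(\mathcal A,\bar\partial+c_a)$. In a suitable basis it is therefore triangular with constant diagonal. Multiplying the basis vectors by suitable $e_k$, we arrange that $c_a-c_b\in\frac i2\Lambda^*$ only when $c_a=c_b$. Then $\bar\partial+c_a-c_b$ is invertible on series without constant term. Unipotent changes of basis now remove the non-constant modes, one superdiagonal after another. For the converse, triangularize $Q$.

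(c) The $\partial$-part of the connection induces an $\mathcal A$-linear map $E_+\to E/E_+$. This map is holomorphic by flatness, so it vanishes. Thus $E_+$ carries a flat connection, and (4) gives $E_+=0$. The second assertion follows from (a).

(d) Unitarity gives $\partial_jh=i(h\xi_j-\xi_j^\dagger h)$. The zero mode $h_0$ is positive definite and satisfies $h_0\xi_j=\xi_j^\dagger h_0$. Hence $h_0^{-1}h$ commutes with $\partial_j+i\xi_j$, and (a) applies. ∎

Parts (a) and (d) need only continuous differentiability of $X$ and $\varphi$. We can now settle Hitchin's sign, extending the description of flat connections by Connes and Rieffel [19].

**Theorem 1.** *For $\epsilon=+1$ every solution of (2) is gauge equivalent to one with $A$ and $\Phi$ constant and diagonal. For every $B$ the set of gauge classes is $\mathrm{Sym}^N(\mathbf R^2/\Lambda^*\times\mathbf C)$.*

*Proof.* Integration by parts and (2) give

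$$\|[\nabla,\Phi]\|^2=\int\mathrm{Tr}\,[\nabla,\bar\nabla][\Phi,\Phi^\dagger]=-\|[\Phi,\Phi^\dagger]\|^2.\tag{5}$$

So $\Phi$ is parallel and normal, and the connection is flat. By Lemma 1 the unitary $\varphi h^{-1/2}$ makes $A$ and $\Phi$ constant. Then $A,A^\dagger,\Phi,\Phi^\dagger$ commute and can be diagonalized together. Permutations and the matrices $\mathrm{diag}(e_{k_1},\dots,e_{k_N})$ give the stated identifications. There are no others, because the joint spectrum of $(\nabla,\bar\nabla,\Phi)$ on $E$, with multiplicities, is gauge invariant. ∎

From now on $\epsilon=-1$.

## *Adding and Removing Unitons*

A *uniton* of a solution $S=(A,\Phi)$ is an orthogonal projection $p\in\mathrm{Mat}_N(\mathcal A)$ whose image is preserved by $\bar\nabla$ and $\Phi$. Put $p^\perp=1-p$. In the splitting $E=pE\oplus p^\perp E$,

$$\bar\nabla=\begin{pmatrix}\bar\nabla_{11}&\beta\\0&\bar\nabla_{22}\end{pmatrix},\quad\nabla=\begin{pmatrix}\nabla_{11}&0\\-\beta^\dagger&\nabla_{22}\end{pmatrix},\quad\Phi=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\0&\Phi_{22}\end{pmatrix}.\tag{6}$$

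Conjugation by $\lambda p+p^\perp$ multiplies upper right blocks by $\lambda$ and lower left blocks by $\lambda^{-1}$. It turns (3) into another family of the same form. This defines a solution $S^p$ with

$$\bar\nabla^p=\begin{pmatrix}\bar\nabla_{11}&0\\-\Phi_{12}^\dagger&\bar\nabla_{22}\end{pmatrix},\qquad\Phi^p=\begin{pmatrix}\Phi_{11}&0\\-\beta^\dagger&\Phi_{22}\end{pmatrix}.\tag{7}$$

The projection $p^\perp$ is a uniton of $S^p$, and transforming along it returns $S$. For a harmonic map the transformation is $g\mapsto g(1-2p)$.

The upper left block of the first equation in (2) is

$$[\nabla_{11},\bar\nabla_{11}]+\beta\beta^\dagger=[\Phi_{11},\Phi_{11}^\dagger]+\Phi_{12}\Phi_{12}^\dagger.$$

Its trace gives $\pi\deg pE=\|\Phi_{12}\|^2-\|\beta\|^2$. We thus obtain Valli's formula in the deformed theory:

$$\|\Phi^p\|^2=\|\Phi\|^2-\pi\deg pE.\tag{8}$$

Call $p$ *admissible* if $pE$ is non-positive and $E/pE$ is positive and non-zero. In that case $\deg pE\le-1$.

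**Theorem 2.** *Every solution $S$ is obtained from a semistable solution $S_0$ by a finite chain $S_i=S_{i-1}^{p_i}$, $i=1,\dots,r$, of admissible unitons. The solution $S_0$ and the chain are unique, and $r\le\|\Phi\|^2/\pi$.*

*Proof.* Suppose $p$ is admissible for a solution $S'$. By (7), in $S'^{\,p}$ the submodule $p^\perp E$ is a positive subbundle with non-positive quotient, so it equals $E_+$. Hence $S'^{\,p}$ is not semistable, and it determines $p$ and $S'$.

Conversely, suppose $S$ is not semistable, and let $p^\perp$ project onto $E_+$. Since $\Phi$ is holomorphic, $p^\perp$ is a uniton. By (7), $p$ is admissible for $S'=S^{p^\perp}$, and $S=S'^{\,p}$. By (8), passing from $S$ to $S'$ lowers $\|\Phi\|^2$ by at least $\pi$. The descent therefore stops, and it can stop only at a semistable solution. ∎

## *Constructing the Semistable Solutions from Their Monodromy*

A *monodromy datum* is a family of homomorphisms $M_\lambda:\Lambda\to\mathrm{GL}_N(\mathbf C)$, holomorphic in $\lambda\in\mathbf C^*$ and unitary for $|\lambda|=1$, which near $\lambda=0$ has the form

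$$M_\lambda(\omega)=\exp\big(\omega\,P(\lambda)/\lambda+\bar\omega\,Q(\lambda)\big).\tag{9}$$

Here $P$ and $Q$ are commuting matrices, holomorphic at $0$, and $Q(0)$ is non-resonant. The pair $(P,Q)$ is not part of the datum, and $B$ does not enter the definition. By reflection in the unit circle, it suffices to give $M$ near the punctured closed unit disc.

A commuting pair of matrices $\xi=(\xi_1,\xi_2)$ is *non-resonant* if no two of its joint eigenvalues differ by a non-zero element of $\Lambda^*$. A *logarithm* of $M$ on an open set is a holomorphic non-resonant pair with $M_\lambda(\omega)=e^{i\omega\cdot\xi(\lambda)}$. Logarithms exist locally: choose one lift of each distinct joint eigenvalue of $M$ and use the holomorphic functional calculus. They are Hermitian on the unit circle.

Write $\xi_\pm=\xi_1\pm i\xi_2$. Eq. (9) supplies a logarithm near $0$, given by $\frac i2\xi_-=P/\lambda$ and $\frac i2\xi_+=Q$. Logarithms of this kind are called *regular*.

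Let $\xi$ and $\xi'$ be two logarithms. By non-resonance, their generalized eigenspaces are those of $M$. On each of these spaces they differ by a scalar vector in $\Lambda^*$. So they commute, and $\xi'-\xi=\sum_kk\,\pi_k$ is a finite sum with complementary holomorphic idempotents $\pi_k$. Define

$$G(\xi,\xi')=\exp\Big(\frac{iB}2\,\xi\wedge\xi'\Big)\sum_k\pi_k\,e_k.\tag{10}$$

Formally this is the Moyal product of $e^{-i\xi\cdot x}$ and $e^{i\xi'\cdot x}$. It is unitary for $|\lambda|=1$, it is equivariant under conjugation by constant matrices, and

$$(\partial_j+i\xi_j)\,G(\xi,\xi')=G(\xi,\xi')\,(\partial_j+i\xi'_j),\qquad G(\xi,\xi')\,G(\xi',\xi'')=G(\xi,\xi'').\tag{11}$$

The first identity follows from $\partial_je_k=ik_je_k$. The second follows on each eigenspace from (1) and $\xi\wedge k+(\xi+k)\wedge l-k\wedge l=\xi\wedge(k+l)$.

For regular logarithms, $G$ has in general an essential singularity at $\lambda=0$. It is removed by the ordering factor

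$$\nu(\xi)=\exp\Big(-\frac B4\,\xi_+\xi_-\Big),\tag{12}$$

which equals $\exp(BPQ/\lambda)$ when $\xi$ is regular. Indeed, $2i\,\xi\wedge k=\xi_-k-\xi_+\bar k$, so the terms containing $\xi_-$ cancel in the following product. With $Q=\frac i2\xi_+$,

$$\nu(\xi)^{-1}G(\xi,\xi')\,\nu(\xi')=\sum_k\exp\Big(iB\bar k\,Q-\frac B4|k|^2\Big)\pi_k\,e_k.\tag{13}$$

If both logarithms are regular, the $\pi_k$ are fixed polynomials in $\xi'_+-\xi_+$. Then (13) is holomorphic and invertible at $\lambda=0$.

Let $\mathfrak A$ be the $C^*$-completion of $\mathrm{Mat}_N(\mathcal A)$. Let $\mathfrak B_s\subset\mathfrak A$ be the Banach $*$-algebra of elements of class $C^s$ under translations. It is closed under the holomorphic functional calculus of $\mathfrak A$, and $\bigcap_s\mathfrak B_s=\mathrm{Mat}_N(\mathcal A)$.

A solution has *type $M$* if, near the closed unit disc, each logarithm $\xi$ can be assigned a holomorphic function $\varphi_\xi(\lambda)\in\mathrm{GL}(\mathfrak B_2)$ on its domain, such that:

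1. $\varphi_\xi^{-1}\mathcal D_j\,\varphi_\xi=\partial_j+i\xi_j$;
2. $\varphi_{\xi'}=\varphi_\xi\,G(\xi,\xi')$ where both are defined;
3. $\varphi_\xi$ is unitary for $|\lambda|=1$;
4. for regular $\xi$, the function $\psi=\varphi_\xi\,\nu(\xi)$ extends holomorphically and invertibly to $\lambda=0$.

We call $\{\varphi_\xi\}$ a *frame*. By (13), condition 4 needs to be checked for only one regular logarithm. Condition 1 expresses the derivatives of $\varphi_\xi$ through $\varphi_\xi$, so its values are in fact smooth.

**Theorem 3.** *Let $B$ be any real number. Every datum $M$ is the type of a solution, which is semistable and unique up to gauge equivalence. Every semistable solution has a type, unique up to conjugation by a constant unitary matrix. The solution of type $M$ satisfies*

$$\|\Phi\|^2=-\Omega\,\mathrm{Tr}\,P(0)\,\frac{dQ}{d\lambda}(0).\tag{14}$$

The proof uses two lemmas. In the first, $\mathfrak B$ stands for $\mathfrak B_s$ or for $\mathrm{Mat}_N(\mathbf C)$.

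**Lemma 2.** *Let open discs $U_a$ cover the closed unit disc, and let $g_{ab}$ be a holomorphic $\mathrm{GL}(\mathfrak B)$-valued cocycle. Let $h_a$ be real-analytic, positive, invertible functions on the arcs $U_a\cap S^1$, with $h_b=g_{ab}^\dagger h_ag_{ab}$. Then, near the closed disc, there are invertible holomorphic $f_a$ with*

$$f_b=f_ag_{ab},\qquad f_a^\dagger f_a=h_a\ \text{ on }S^1.$$

*They are unique up to a common constant unitary factor on the left.*

*Proof.* An invertible holomorphic function on the disc which is unitary on $S^1$ extends by reflection to a bounded entire function, so it is constant. This proves uniqueness.

For existence we use Bungart's theorem [20]: over a disc, every holomorphic cocycle with values in the invertible elements of a Banach algebra is holomorphically trivial. It provides $f_a$ with $f_b=f_ag_{ab}$. The loop $H=(f_a^\dagger)^{-1}h_af_a^{-1}=\sum H_m\lambda^m$ is independent of $a$, analytic, positive and invertible. It remains to write $H=b^\dagger b$ with $b$ invertible and holomorphic near the closed disc, and to replace $f_a$ by $bf_a$. This is a Wiener–Hopf factorization, which we check in $\mathfrak B$.

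The Toeplitz matrix $T(\rho)=(\rho^{i-j}H_{i-j})_{i,j\ge0}$ is holomorphic in $\rho$ near $S^1$, with values in the $C^s$ elements of $\mathcal L(\ell^2)\otimes\mathfrak A$. For $|\rho|=1$ it is unitarily conjugate to $T(1)$, which is positive and invertible. So $T(\rho)^{-1}$ is holomorphic on an annulus, with values in the same algebra.

Put $w_j=(T(1)^{-1})_{j0}$. The identity $(T(\rho)^{-1})_{j0}=\rho^jw_j$ holds on $S^1$, hence on the annulus. Thus the $w_j$ decay exponentially in $\mathfrak B$, and $w(\lambda)=\sum w_j\lambda^j$ is holomorphic near the closed disc.

By construction, $y=Hw$ equals $1$ plus negative powers of $\lambda$. The loop $w^\dagger Hw=w^\dagger y$ is self-adjoint and contains no positive powers, so it equals the positive invertible constant $w_0$. Therefore $\ell=w_0^{-1}y^\dagger$ extends holomorphically into the disc as a left inverse of $w$. The idempotent $w\ell$ equals $1$ at $\lambda=0$, hence everywhere. So $w$ is invertible, and we take $b=w_0^{1/2}w^{-1}$. ∎

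**Lemma 3.** *Let $\xi,\eta$ be non-resonant pairs, and let $X\in\mathrm{GL}(\mathfrak B_2)$ satisfy $(\partial_j+i\xi_j)X=X(\partial_j+i\eta_j)$. There is a unique $C\in\mathrm{GL}_N(\mathbf C)$ such that $\xi'=C\eta C^{-1}$ is a logarithm of $e^{i\omega\cdot\xi}$ and*

$$X=G(\xi,\xi')\,C.\tag{15}$$

*If the data depend holomorphically on $\lambda$, so does $C$.*

*Proof.* The Fourier coefficients satisfy $(k_j+\xi_j)X_k=X_k\eta_j$. So $X_k$ maps the generalized $\eta$-eigenspace with eigenvalue $\mu$ into the generalized $\xi$-eigenspace with eigenvalue $\mu-k$.

Since $\xi$ is non-resonant and $X$ is invertible, exactly one $k=k(\mu)$ contributes, and $X_{k(\mu)}$ is injective on that eigenspace. Since $\eta$ is non-resonant, the values $\mu-k(\mu)$ are distinct. Hence the finite sum $C_0=\sum_kX_k$ is invertible. Moreover $\xi'=C_0\eta C_0^{-1}$ has the form $\xi+\sum k\pi_k$, and $X=(\sum\pi_ke_k)C_0$. We take

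$$C=\exp\Big(-\frac{iB}2\,\xi\wedge\xi'\Big)C_0.$$

Summing the Fourier coefficients of (15) shows that this choice is forced. The set of contributing $k$ is locally bounded in $\lambda$, so $C$ is holomorphic. ∎

*Proof of Theorem 3.* We always use finite covers of the closed unit disc in which only $U_0$ contains $0$, and $U_0$ misses $S^1$.

*Existence of the solution.* Choose logarithms $\xi_a$ on such a cover, with $\xi_0$ regular. Put $\nu_0=\nu(\xi_0)$, and $\nu_a=1$ for $a\ne0$. By (11),

$$g_{ab}=\nu_a^{-1}G(\xi_a,\xi_b)\,\nu_b$$

is a cocycle, and it is unitary on $S^1$. Apply Lemma 2 in $\mathfrak B_s$, $s\ge2$, with $h_a=1$. Fix the unitary factor by requiring $f_0(0)>0$, using polar decomposition. The normalized $f_a$ are unique, so on the closed disc they do not depend on $s$.

Put $\varphi_a=f_a\nu_a^{-1}$, and extend to other logarithms by condition 2. By (11), the flat connection

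$$\mathcal D_j=\varphi_a(\partial_j+i\xi_{a,j})\varphi_a^{-1}$$

is independent of $a$. Its Laurent coefficients lie in $\mathfrak B_{s-1}$ for every $s$, so they are smooth. With $\psi=f_0$, near $\lambda=0$ we have

$$D=\psi\,(\partial+P/\lambda)\,\psi^{-1},\qquad\bar D=\psi\,(\bar\partial+Q)\,\psi^{-1}.\tag{16}$$

Thus $D$ has at most a simple pole at $0$, and $\bar D$ has none. On $S^1$ the connection is unitary. Comparing Laurent coefficients shows that it has the form (3). We have obtained a solution of type $M$, and it is semistable by (16) at $\lambda=0$.

*Uniqueness of the solution.* Let $\varphi$ and $\varphi'$ be frames of type $M$ for two solutions. Then $u=\varphi'_\xi\varphi_\xi^{-1}$ is independent of $\xi$, holomorphic and invertible on the disc, and unitary on $S^1$. So it is a unitary independent of $\lambda$. It intertwines the two connections, and is therefore a smooth gauge transformation between the solutions.

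*Existence of the type.* Let a semistable solution be given, and fix $\lambda_0\in\mathbf C$. By hypothesis if $\lambda_0=0$, and by Lemma 1(c) otherwise, $\bar D(\lambda_0)$ is conjugate to $\bar\partial+Q_0$ with $Q_0$ non-resonant.

Let $W_s$ be the Banach algebra of matrix series with $\sum(1+|k|)^s|f_k|<\infty$. For $u\in W_2$ with $u_0=0$ and for constant $Q$, consider the holomorphic map

$$(u,Q)\mapsto(1+u)(\bar\partial+Q)(1+u)^{-1}-\bar\partial\ \in W_1.$$

Its derivative at $(0,Q_0)$ is $(u,q)\mapsto q-(\bar\partial+\mathrm{ad}\,Q_0)u$, an isomorphism by non-resonance. By the inverse function theorem, a holomorphic family of invertible elements conjugates $\bar D(\lambda)$ to $\bar\partial+Q(\lambda)$ near $\lambda_0$. By Lemma 1(a), it also conjugates $\lambda D$ to $\lambda\partial+P(\lambda)$, where $P$ is constant on the torus and commutes with $Q$.

We obtain in this way pairs $\xi_a$ and functions $\varphi_a$ satisfying condition 1 on a cover. On $U_0$ we multiply the function just found by $\nu(\xi_0)^{-1}$ on the right, so that $\varphi_0$ also satisfies condition 4. Lemma 3 gives

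$$\varphi_a^{-1}\varphi_b=G(\xi_a,C_{ab}\xi_bC_{ab}^{-1})\,C_{ab}.$$

By (11) and the uniqueness in that lemma, $C_{ab}$ is a $\mathrm{GL}_N(\mathbf C)$-valued cocycle.

On $S^1$, Lemma 1(d) shows that $h_a=\varphi_a^\dagger\varphi_a$ is an ordinary positive matrix for which $\xi_a$ is self-adjoint. The factor $G$ is then unitary for $h_a$, so $h_b=C_{ab}^\dagger h_aC_{ab}$. Apply Lemma 2 in $\mathrm{Mat}_N(\mathbf C)$ to $C_{ab}$ and $h_a$. Replace $\varphi_a$ by $\varphi_af_a^{-1}$ and $\xi_a$ by $f_a\xi_af_a^{-1}$. Now $C_{ab}=1$ and $h_a=1$, and condition 4 still holds. The matrices $e^{i\omega\cdot\xi_a}$ therefore agree on overlaps and define a datum $M$, for which the $\varphi_a$ give a frame.

*Uniqueness of the type.* A gauge transformation carries frames to frames of the same type. A constant unitary acting on a frame from the right conjugates its type. Now let $\varphi$ and $\varphi'$ be frames of types $M$ and $M'$ for one solution.

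Lemma 3 applied to $\varphi_\xi^{-1}\varphi'_\eta$ gives a matrix $C(\lambda)$ with $M=CM'C^{-1}$. By condition 2 and (11), $C$ is independent of $\xi$ and $\eta$. It is unitary on $S^1$.

Take $\xi$ and $\eta$ regular. Then $\psi^{-1}\psi'$ equals the right side of (13) multiplied by $C$. Its Fourier coefficients are holomorphic at $0$, hence so is each $\pi_kC$, and hence so is their finite sum $C$. Exchanging the two frames gives the same for $C^{-1}$. Therefore $C$ is a constant unitary.

*The energy.* Eq. (16) gives $\Phi=\psi(0)P(0)\psi(0)^{-1}$. Differentiating its second equation at $\lambda=0$ gives

$$-\Phi^\dagger=\psi\dot Q\psi^{-1}+[\dot\psi\psi^{-1},\bar\nabla].$$

Multiply by $\Phi$ and apply $\int\mathrm{Tr}$. The commutator drops out because $[\bar\nabla,\Phi]=0$, and (14) follows. ∎

The construction can be written as a least-squares formula. Consider holomorphic families $s_a$ with $s_a=g_{ab}s_b$ and $s_0(0)=1$, for the explicit cocycle $g_{ab}$ used above. Then

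$$h=\min_s\oint_{|\lambda|=1}s^\dagger s\,\frac{d\lambda}{2\pi i\lambda},\qquad\Phi=h^{1/2}P(0)\,h^{-1/2},\qquad\bar\nabla=h^{1/2}\big(\bar\partial+Q(0)\big)h^{-1/2},\tag{17}$$

where the minimum is taken in the operator order. To see this, note that $f_as_a=\sum_{m\ge0}v_m\lambda^m$ is a global function with $v_0=\psi(0)$. The integral equals $\sum v_m^\dagger v_m$, so its minimum is $\psi(0)^2$, attained at $s_a=f_a^{-1}\psi(0)$.

Theorem 3 gives a canonical bijection between the semistable solutions at any two values of $B$. It preserves the energy, and it plays the role of a Seiberg–Witten map at finite $B$.

Define the *spectral curve* of a solution as the set of $(\lambda,\mu)\in\mathbf C^*\times\mathbf C^2/\Lambda^*$ such that $\mu$ is a joint eigenvalue of the $-i\mathcal D_j(\lambda)$ on $E$. Unitons do not change it. For a solution of type $M$ it is the eigenvalue curve of $M$, and at $B=0$ it is the curve of [14] before normalization. Also, $\mathcal D(\pm1)$ is trivial exactly when $M_{\pm1}=1$, by conditions 1 and 3 and Lemma 3. Hence the bijection respects harmonic maps, and the set of their spectral curves is the same for every $B$.

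## *Harmonic Unitaries and Their Energies*

In rank one the classification takes a closed form.

**Corollary 1.** *Every harmonic unitary $g\in\mathcal A$ can be written uniquely as*

$$g=t\,e_k\,(1-2p_1)\cdots(1-2p_r),\qquad|t|=1,\quad k\in\Lambda^*,\tag{18}$$

*where each $p_i$ is an admissible uniton of the product preceding it. Every such product is harmonic, and*

$$\mathsf E(g)=\tfrac12\Omega|k|^2+8\pi d,\qquad d=-\sum_i\deg p_i\mathcal A\ \ge r.\tag{19}$$

*Proof.* For a semistable harmonic $g_0$ of rank one, $\Phi=\psi(0)P(0)\psi(0)^{-1}$ is a scalar. Then $\partial g_0$ is a constant multiple of $g_0$, so $g_0=te_k$. Conversely, $te_k$ is harmonic and semistable. Now apply Theorem 2 and (8). ∎

For irrational $\theta$ we use two further results of Polishchuk. Images of holomorphic maps are subbundles [17]. Also, $(\mathcal A,\bar\partial+c)$ has holomorphic subbundles of every negative degree, and their ranks are dense in $(0,1)$ [21, Theorem 1.3.1].

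**Corollary 2.** *Let $\theta$ be irrational, and let $\mathcal E_N$ be the set of energies of classical harmonic maps $\mathbf C/\Lambda\to\mathrm U(N)$. The set of energies of harmonic elements of $\mathrm U_N(\mathcal A)$ is exactly*

$$\mathcal E_N+8\pi\mathbf Z_{\ge0}.$$

*For $N=1$ every value (19) with $d\ge0$ occurs, for every $k$.*

*Proof.* By Theorem 3, the set $\mathcal E^{ss}$ of energies of semistable harmonic maps does not depend on $B$. By Theorem 2 and (8), all energies lie in $\mathcal E^{ss}+8\pi\mathbf Z_{\ge0}$. The same statement at $B=0$ shows that this set equals $\mathcal E_N+8\pi\mathbf Z_{\ge0}$.

Conversely, take a semistable harmonic map. A common eigenvector of $P(0)$ and $Q(0)$ gives a subbundle $(\mathcal A,\bar\partial+c)$ on which $\Phi$ is a scalar. Any holomorphic subbundle of it is a uniton. One of degree $-d$ raises the energy by $8\pi d$. ∎

Uhlenbeck [12] showed that $N-1$ unitons suffice for harmonic spheres in U$(N)$. No such bound holds here.

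**Corollary 3.** *For irrational $\theta$, the number $r$ in (18) is unbounded.*

*Proof.* Given $m$, choose a holomorphic subbundle $F_1\subset(\mathcal A,\bar\partial)$ of rank between $0$ and $1/m$. Put $F_0=0$ and $F_{j+1}=F_j+\partial F_j$. Then $F_{j+1}/F_j$ is the image of the holomorphic map $\partial:F_j/F_{j-1}\to\mathcal A/F_j$. So the $F_j$ are subbundles, and $F_m$ has rank less than $1$. For $j\le m$ this map is non-zero, since otherwise the projection onto $F_j$ would be constant.

Let $q_1,\dots,q_m$ project onto the successive orthogonal differences, and let $q_{m+1}$ project onto $F_m^\perp$. The only off-diagonal blocks of $\partial$ are $q_{j+1}\partial q_j$. Conjugating $d$ by $\sum\lambda^{-j}q_j$ therefore gives a family of the form (3). It belongs to the harmonic unitary $g=\sum(-1)^jq_j$. Its Higgs field $\Phi=\sum q_{j+1}\partial q_j$ satisfies $\Phi^m\ne0$, because the first $m-1$ blocks are onto and the last is non-zero.

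Every $\mathcal D(\lambda)$ in this family is trivial. The spectral curve then forces $k=0$ in (18), so the chain starts from $\Phi=0$. By (7), a uniton at most doubles the order of nilpotency of $\Phi$. Hence $\Phi^{2^r}=0$, and $2^r>m$. ∎

Finally, we note the scope of these results. They concern smooth fields on the free module, so the impurity sources of [2], which are also absent from the equations solved in [3], are not included. Within this setting the set of gauge classes does not depend on $B$ for Hitchin's sign. For the sign of the chiral model, it depends on $B$ only through the holomorphic subbundles available as unitons.
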